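\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\CM}{Cohen--Macaulay}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\rt}{\rightarrow}
\newcommand{\ov}{\overline}
\newcommand{\ve}{\varepsilon}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\cx}{\operatorname{cx}}
\newcommand{\gn}{\operatorname{gn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
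\newtheorem{s}[theorem]{}

\begin{document}

\title[Growth of the matrices in a resolution]{Growth of the matrices in a minimal free resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a standard graded algebra over a field. Eisenbud and Huneke asked whether the minimal resolution of a finitely generated graded $A$-module can always be written with matrices whose entries have bounded degree. We prove that the answer is no, for a one-dimensional \CM\ ring defined by four monomials and also for a normal \CM\ domain.
Next let $A$ be a local complete intersection of codimension $c$, and let $h$ be the height of the ideal generated by the quadratic relations of its associated graded ring. Avramov, Seceleanu and Yang showed that all Betti sequences over $A$ are eventually polynomial if $h \geq c-1$. We prove the converse. More precisely, the least common denominator of the Poincar\'e series of $A$-modules is $(1-z)^c(1+z)^{\max\{c-h-1,0\}}$.
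\end{abstract}
\maketitle

\section{introduction}
Let $A$ be a standard graded algebra over a field $k$, or a Noetherian local ring with residue field $k$. All $A$-modules are finitely generated, and they are graded when $A$ is graded. Let
\[
\mathbb{F} \colon \quad \cdots \rt F_j \xrightarrow{D_j} F_{j-1} \rt \cdots \rt F_0 \rt 0
\]
be the minimal free resolution of an $A$-module $M$. The rank of $F_j$ is the \emph{Betti number} $\beta_j(M)$, and $P_M(z) = \sum_{j \geq 0}\beta_j(M)z^j$ is the \emph{Poincar\'e series} of $M$. Once bases are chosen, $\mathbb{F}$ is a sequence of matrices, usually an infinite one. We settle two questions on the growth of these matrices. The first is about the degrees of their entries and the second is about their sizes.

The first question was raised by Eisenbud and Huneke in \cite{EH}; see also the survey \cite{MP}.

\begin{question}\label{qEH}
Let $A$ be standard graded. Do there exist an integer $p$ and homogeneous bases of the modules $F_j$ such that every non-zero entry of every $D_j$ has degree at most $p$?
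\end{question}

The answer is clearly yes if $A$ is Artin. It is yes if $A$ is Koszul, because $M$ then has finite regularity \cite{AE}. It is also yes for complete intersections defined by forms of a single degree, by the standard resolutions of \cite{E}. Eisenbud and Huneke proposed a local counterpart as well, namely a uniform Artin--Rees property for the syzygies of $M$. That property was established for all local rings by Aberbach, Hosry and Striuli \cite{AHS}. To our knowledge Question \ref{qEH} itself has remained open. Our first result answers it in the negative.

\begin{theorem}\label{main}
Let $k$ be any field.
\begin{enumerate}[\rm (1)]
\item
Let
\[
A = \frac{k[x,u,y_1,y_2]}{(u^2,\ y_1^4,\ y_1^2y_2^2,\ y_2^4)} \quad \text{and} \quad
M = \coker \begin{pmatrix} u & xy_2^2 & 0 \\ 0 & y_1^2 + xu & y_2^2 \end{pmatrix}.
\]
For every $j \geq 1$ and all homogeneous bases of $F_j$ and $F_{j-1}$, the matrix of $D_j$ has a non-zero entry of degree $j+2$.
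\item
There are a standard graded normal \CM\ domain $A$ over $k$ and a maximal \CM\ $A$-module $M$ with the following property. For every $j \geq 3$ and all homogeneous bases of $F_j$ and $F_{j-1}$, the matrix of $D_j$ has a non-zero entry of degree at least $j$.
\end{enumerate}
\end{theorem}

The ring in (1) is \CM\ of dimension one, the least dimension possible. Linear growth is also the fastest possible, since the degrees of the generators of $F_j$ are always bounded by a linear function of $j$; see \cite{ABH}.

\begin{s}\label{intro-betti} \emph{Betti numbers over complete intersections:}
Now let $(A,\m)$ be a local complete intersection of codimension $c$. By Gulliksen's theorem \cite{G}, the series $(1-z^2)^cP_M(z)$ is a polynomial. Thus the even and the odd Betti numbers of $M$ are eventually given by two polynomials. The order of the pole of $P_M(z)$ at $z = 1$ is the \emph{complexity} $\cx M$. The order of the pole at $z = -1$ is the \emph{granularity} $\gn M$; it is zero precisely when the two polynomials coincide.

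Write the associated graded ring of $A$ as a quotient of the symmetric algebra of $\m/\m^2$. Let $h$ be the height of the ideal generated by its relations of degree two. Avramov, Seceleanu and Yang \cite{ASY} proved that all Betti sequences over $A$ are eventually polynomial when $h \geq c-1$. They proved the converse when $A$ is homogeneous or $c \leq 4$, and left the general case open. Avramov, Packauskas and Walker bounded the granularity in terms of $c-h$. A proof of that bound is given in \cite{ASY}, together with particular rings for which it is attained.
\end{s}

We show that the bound is attained over every complete intersection.

\begin{theorem}\label{main-gn}
Let $(A,\m)$ be a local complete intersection of codimension $c$, and let $h$ be as above. Set $g = \max\{c-h-1, 0\}$.
\begin{enumerate}[\rm (1)]
\item
Every $A$-module $M$ has $\gn M \leq g$.
\item
For each $\gamma = 0,\ldots,g$ there is an $A$-module $M$ with $\m^2M = 0$, $\cx M = c$ and $\gn M = \gamma$.
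\end{enumerate}
\end{theorem}

Part (1) is the known bound, and we include a short proof of it. Part (2) is the new statement. Together they give:

\begin{corollary}\label{main-cor}
With the hypotheses of Theorem \ref{main-gn} the following hold.
\begin{enumerate}[\rm (1)]
\item
The Betti sequence of every $A$-module is eventually polynomial if and only if $h \geq c-1$.
\item
The least common denominator of the Poincar\'e series of $A$-modules is $(1-z)^c(1+z)^g$.
\item
A sequence agrees for $j \gg 0$ with a rational linear combination of Betti sequences of $A$-modules if and only if it is eventually of the form $a(j) + (-1)^jb(j)$, where $a,b \in \mathbb{Q}[X]$, $\deg a < c$ and $\deg b < g$.
\end{enumerate}
\end{corollary}

The proof of Theorem \ref{main-gn} parallels an idea of Puthenpurakal \cite{Pu}. He treats the modules $\Tor^A_i(M,A/I^{n+1})$, for all $i$ and $n$, as one bigraded module. The Rees algebra moves $n$ and the Eisenbud operators move $i$. A bound in $n$ which is independent of $i$ then produces quasi-polynomials of period two. Our proofs compare with this picture in two opposite ways. For Theorem \ref{main} we build a resolution on which an Eisenbud operator moves $n$ as well: it is divisible by $x^2$. This drives the entries of a chain map into higher and higher powers of $x$. For Theorem \ref{main-gn} we prove a bound in $n$, independent of $i$, on the linear part of Tate's resolution. Beyond that bound, Poincar\'e series can be computed exactly.

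Several other ingredients are borrowed. Deforming a resolution along a self-extension is a standard device in the lifting theory of modules; see \cite{ADS}. Linear parts of resolutions, and the exactness of their strands in high degrees, are studied in \cite{EFS} and \cite{HI}. The computation of Betti numbers of a module killed by $\m^2$ from one connecting map is classical; see for instance \cite{Les}. Our formula in Theorem \ref{formula} is a relative of Levin's formula \cite{Lev} for the Poincar\'e series of $\m^nM$.

The paper is arranged as follows. Section two fixes notation and recalls the results that we quote. Section three contains the construction behind Theorem \ref{main}, and that theorem is proved in section four. In section five we compute the Poincar\'e series of a family of modules killed by $\m^2$. Theorem \ref{main-gn} and Corollary \ref{main-cor} are proved in section six.

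\section{Preliminaries}

\textbf{I:} \textit{Eisenbud operators.}

\begin{s}\label{ops}
Let $A = Q/(f_1,\ldots,f_c)$, where $f_1,\ldots,f_c$ is a $Q$-regular sequence. Let $(\mathbb{F},\partial)$ be a complex of free $A$-modules. Lift $\partial$ to maps $\widetilde{\partial}$ of free $Q$-modules and write $\widetilde{\partial}^2 = \sum_j f_j\widetilde{t}_j$. The maps $t_j = \widetilde{t}_j \otimes A$ are the \emph{Eisenbud operators} of $\mathbb{F}$. They are chain maps of degree $-2$, and they commute up to homotopy with all chain maps; see \cite[Section 1]{E}.
\end{s}

\textbf{II:} \textit{Quasi-polynomials of period two.}

\begin{s}\label{quasi}
Let $M$ be a module over a local complete intersection. By \ref{intro-betti} and partial fractions there are unique $a,b \in \mathbb{Q}[X]$ such that
\[
\beta_j(M) = a(j) + (-1)^jb(j) \quad \text{for } j \gg 0.
\]
We give the zero polynomial degree $-1$. Then $\cx M = \deg a + 1$ and $\gn M = \deg b + 1$. Neither number changes when $M$ is replaced by one of its syzygies.
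\end{s}

\textbf{III:} \textit{The residue field of a complete intersection.}

\begin{s}\label{setup}
Let $A = Q/(f_1,\ldots,f_c)$. Here $(Q,\n)$ is a regular local ring of dimension $e$, and $f_1,\ldots,f_c \in \n^2$ is a regular sequence. Set $d = e - c = \dim A$. Let $x_1,\ldots,x_e$ generate $\n$, and write
\[
f_j = \sum_{l=1}^e a_{jl}x_l \quad \text{with } a_{jl} \in \n.
\]
For $a$ in $\n$ or in $\m$, let $\ov{a}$ be its class in $\n/\n^2 = \m/\m^2$. Set
\[
q_j = \sum_{l=1}^e \ov{a}_{jl}\ov{x}_l \quad \text{and} \quad S = k[\ov{x}_1,\ldots,\ov{x}_e]/(q_1,\ldots,q_c).
\]
The forms $q_j$ span the relations of degree two of the associated graded ring of $A$. Hence $\dim S = e - h$ and $h \leq c$.
\end{s}

\begin{s}\label{tate}
By Tate's theorem \cite{T}, the minimal resolution of $k$ over $A$ is
\[
\mathbb{T} = A\langle X_1,\ldots,X_e; Y_1,\ldots,Y_c \rangle, \qquad \partial X_l = x_l, \quad \partial Y_j = \sum_l a_{jl}X_l.
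\]
The $X_l$ are exterior variables of degree one and the $Y_j$ are divided power variables of degree two. In particular
\[
P_k(z) = \frac{(1+z)^e}{(1-z^2)^c} = \frac{(1+z)^d}{(1-z)^c}.
\]
The same formulas define a lifting of $\partial$ to $Q$. Its square is $\sum_j f_jt_j$, where $t_j$ replaces $Y_j^{(m)}$ by $Y_j^{(m-1)}$. So these maps $t_j$ are the Eisenbud operators of $\mathbb{T}$.
\end{s}

\begin{s}\label{sjodin}
Let $E = \Ext_A(k,k)$ be the Yoneda algebra. We regard the $q_j$ as quadratic forms on $E^1 = \Hom_k(\m/\m^2,k)$. By a theorem of Sj\"odin \cite{Sj} (see also \cite[Section 10.2]{Av}), $E$ is the Clifford algebra of the form $\sum_j t_jq_j$ over a polynomial ring $k[t_1,\ldots,t_c]$ with $\deg t_j = 2$. That is, $E$ is generated by $E^1$ and the central elements $t_j$, subject to the relations
\[
\xi^2 = \sum_{j=1}^c q_j(\xi)t_j \quad \text{for } \xi \in E^1.
\]
It is free over $k[t_1,\ldots,t_c]$ on the ordered squarefree monomials in any basis of $E^1$.
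\end{s}

\textbf{IV:} \textit{Change of rings.}

\begin{s}\label{base}
Completion does not change $c$, $h$, Betti numbers, or the modules of finite length. So in proving Theorem \ref{main-gn} we may assume that $A$ is as in \ref{setup}. The extension $Q \rt Q[X]_{\n Q[X]}$ also preserves $c$, $h$ and Betti numbers. So in proving part (1) we may assume that $k$ is infinite.
\end{s}

\begin{lemma}\label{cut}
In the situation of \ref{setup}, assume that $k$ is infinite and $d > 0$. There is an $A$-regular element $x \in \m \setminus \m^2$ such that $A/(x)$ has the same invariants $c$ and $h$ as $A$.
\end{lemma}
\begin{proof}
We have $\dim S = e - h \geq d > 0$. So every minimal prime of $S$ meets $S_1 = \m/\m^2$ in a proper subspace. By Nakayama's Lemma, every associated prime of $A$ has a proper image in $\m/\m^2$. Choose $x$ with $\ov{x}$ outside these finitely many subspaces. Then $x$ is $A$-regular. The ring $A/(x)$ is the quotient of a regular local ring of dimension $e-1$ by the images of $f_1,\ldots,f_c$. Passing to it replaces $S$ by $S/(\ov{x})$, which has dimension $(e-1) - h$.
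\end{proof}

\section{An operator divisible by $x^2$}
In this section all rings are standard graded $k$-algebras. The input of our construction is the following.

\begin{definition}\label{system}
Let $\delta \geq 1$. A \emph{$\delta$-system} over a ring $B$ consists of
\begin{enumerate}[\rm (a)]
\item
a graded free resolution $(\mathbb{G},d)$ of a $B$-module $N$, with $G_i$ of finite rank and generated in degree $\delta i$;
\item
$B$-linear maps $\ve \colon G_i \rt G_{i-1}$, given in homogeneous bases by matrices over $k$, such that $d\ve + \ve d = 0$;
\item
a $B$-linear map $\psi \colon G_s \rt B$, for some $s \geq 0$, given by forms of a common degree $m$, such that $\psi d = 0$.
\end{enumerate}
We require that for no $j \geq 0$ the map $\psi\ve^j \colon G_{s+j} \rt B$ is of the form $\sigma d$.
\end{definition}

Thus $\ve$ and $\psi$ represent classes in $\Ext^1_B(N,N)$ and $\Ext^s_B(N,B)$. The last condition says that all the Yoneda products $[\psi][\ve]^j$ are non-zero.

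\begin{s}\label{double}
Let $B_0 \rt B$ be a faithfully flat $k$-algebra map which takes linear forms to quadratic forms. Then a $1$-system over $B_0$ extends to a $2$-system over $B$. Indeed, the extended complex is still a resolution, and $\Ext_{B_0}(N,B_0)$ embeds in $\Ext_{B_0}(N,B_0) \otimes_{B_0} B = \Ext_B(N \otimes_{B_0} B, B)$.
\end{s}

\begin{s}\label{construction}
Fix a $2$-system over $B$. Let $(U,\kappa)$ be one of the pairs
\[
U = \frac{k[u]}{(u^2)}, \quad \kappa = (u); \qquad \qquad U = \frac{k[u,v,w]}{(u^2+vw)}, \quad \kappa = \begin{pmatrix} u & v \\ w & -u \end{pmatrix}.
\]
Let $f$ be the quadric defining $U$, and let $\rho$ be the size of $\kappa$. Over the polynomial ring we have $\kappa^2 = f \cdot 1$. So $(\kappa,\kappa)$ is a matrix factorization of $f$, and $\ker \kappa = \operatorname{image} \kappa$ on $U^\rho$. Set
\[
A = B \otimes_k U[x].
\]
As $A$ is flat over $U$, the same equality holds on $A^\rho$.

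For $j \geq 0$ let $K_j$ be a copy of $A^\rho$ generated in degree $2s + j + 1 - m$. Let $G'_j = G_{s+j} \otimes_B A^\rho$, which is generated in degree $2s + 2j$. For $j \geq 1$ define
\begin{align*}
\partial &= d \otimes 1 + x\,(\ve \otimes \kappa) \colon G'_j \rt G'_{j-1}, \\
\phi_j &= x^j\,(\psi\ve^j \otimes 1) \colon G'_j \rt K_{j-1}.
\end{align*}
No signs are involved in these tensor products. The entries of $\partial$ have degree $2$ and those of $\phi_j$ have degree $j+m$. So both maps preserve degrees. Finally set
\[
F_j = K_j \oplus G'_j \quad \text{and} \quad D_j = \begin{pmatrix} -\kappa & \phi_j \\ 0 & \partial \end{pmatrix} \colon F_j \rt F_{j-1}.
\]
\end{s}

\begin{lemma}\label{resolution}
The sequence $\mathbb{F} = (F_j,D_j)$ is the minimal graded free resolution of $M = \coker D_1$.
\end{lemma}
\begin{proof}
We have
\begin{equation}\label{square}
\partial^2 = x\,(d\ve + \ve d) \otimes \kappa + x^2\,\ve^2 \otimes \kappa^2 = 0.
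\end{equation}
Also $\psi\ve^jd = \pm\psi d\ve^j = 0$. Hence
\[
\phi_j\partial = x^{j+1}(\psi\ve^{j+1} \otimes \kappa) = \kappa\phi_{j+1}.
\]
These identities and $\kappa^2 = 0$ give $D_jD_{j+1} = 0$.

Let $\mathbb{G}' = (G'_j,\partial)$. Modulo $x$ this complex is $\mathbb{G}_{\geq s} \otimes_k U^\rho$, renumbered to start in degree zero. So $H_j(\mathbb{G}'/x\mathbb{G}') = 0$ for $j \geq 1$. As $x$ is $A$-regular, multiplication by $x$ is surjective on $H_j(\mathbb{G}')$ for $j \geq 1$. By the graded Nakayama Lemma these modules vanish. The complex $\mathbb{K} = (K_j,-\kappa)$ is exact in positive degrees by \ref{construction}. The exact sequence
\[
0 \rt \mathbb{K} \rt \mathbb{F} \rt \mathbb{G}' \rt 0
\]
now shows that $H_j(\mathbb{F}) = 0$ for $j \geq 1$. All entries of the $D_j$ have positive degree, so the resolution is minimal.
\end{proof}

\begin{remark}
The formula for $\phi_j$ comes from the Eisenbud operator $t$ attached to $f$. On $\mathbb{K}$ this operator is the identity matrix. On $\mathbb{G}'$ it is $x^2\ve^2$, by the computation \eqref{square} carried out before dividing by $f$. So on the bigraded module $\bigoplus_{j,n}x^nG'_j$ it lowers $j$ by two and raises $n$ by two. The maps $\phi_j$ commute with $t$; that is, $\phi_{j+2} = \phi_j \circ x^2\ve^2$. This is the source of the factor $x^j$.
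\end{remark}

We now show that no change of bases removes this factor.

\begin{theorem}\label{entries}
In the situation of \ref{construction}, let $j \geq 1$ satisfy $j + m \geq 3$. For all homogeneous bases of $F_j$ and $F_{j-1}$, the matrix of $D_j$ has a non-zero entry of degree $j+m$.
\end{theorem}
\begin{proof}
Let $i$ be $j$ or $j-1$. Then $i + m \geq 2$, so the generators of $K_i$ have smaller degree than those of $G'_i$. A homogeneous basis of $F_i$ therefore consists of a basis of $K_i$ and of elements of degree $2s+2i$. The latter span a complement $G''_i$ to $K_i$. Such a complement is a graph:
\[
G''_i = \{ (\tau_i(g),g) \mid g \in G'_i \} \quad \text{for some $A$-linear map } \tau_i \colon G'_i \rt K_i.
\]
The projection of $F_i$ onto $K_i$ along $G''_i$ sends $(y,g)$ to $y - \tau_i(g)$.

Consider the block of the matrix of $D_j$ which maps $G''_j$ to $K_{j-1}$. All its non-zero entries have degree $j+m$. If we identify $G''_j$ with $G'_j$, this block is the map
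\[
\phi_j - \kappa\tau_j - \tau_{j-1}\partial.
\]
Suppose that it is zero. Apply the $B$-algebra map $A \rt B$ which sends $x$ to $1$ and the variables of $U$ to $0$. It sends $\kappa$ to $0$ and $\partial$ to $d \otimes 1$. So we obtain
\[
\psi\ve^j \otimes 1 = \ov{\tau}_{j-1} \circ (d \otimes 1) \colon G_{s+j} \otimes_B B^\rho \rt B^\rho,
\]
where $\ov{\tau}_{j-1}$ is the specialization of $\tau_{j-1}$. A diagonal component of this equation reads $\psi\ve^j = \sigma d$. This contradicts Definition \ref{system}.
\end{proof}

\section{entries of unbounded degree}
It remains to find $2$-systems. By \ref{double} it is enough to find $1$-systems.

\begin{lemma}\label{short}
The ring $C = k[b_1,b_2]/(b_1,b_2)^2$ has a $1$-system with $N = k$, $s = 0$ and $m = 1$.
\end{lemma}
\begin{proof}
Let $G_i$ be the free $C$-module on the words $[l_1 \cdots l_i]$ of length $i$ in the letters $1,2$. Give these words degree $i$. Define
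\[
d[l_1 \cdots l_i] = (-1)^{i-1}b_{l_1}[l_2 \cdots l_i], \qquad
\ve[l_1 \cdots l_i] = \begin{cases} [l_1 \cdots l_{i-1}] & \text{if } l_i = 1, \\ 0 & \text{if } l_i = 2. \end{cases}
\]
For $i \geq 1$ the map $d$ kills $(b_1,b_2)G_i$, and up to sign it takes the words of length $i$ bijectively to a $k$-basis of $(b_1,b_2)G_{i-1}$. So $\mathbb{G}$ resolves $k$. Deleting the first letter commutes with deleting the last one, so the sign in $d$ gives $d\ve + \ve d = 0$.

Let $\psi \colon G_0 = C \rt C$ be multiplication by $b_2$. Then $\psi d = 0$ and $\psi \neq 0$. For $j \geq 1$ the map $\psi\ve^j$ sends the word $[1 \cdots 1]$ to $b_2$. A map of the form $\sigma d$ sends this word into the ideal $(b_1)$. As $b_2 \notin (b_1)$, the two maps are different.
\end{proof}

\begin{lemma}\label{segre}
Let $(b_{ij})$ be a $2 \times 3$ matrix of variables, and let $B_0$ be the quotient of $k[b_{ij}]$ by the $2 \times 2$ minors. Then $B_0$ has a $1$-system.
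\end{lemma}
\begin{proof}
It is well known that $B_0$ is a normal \CM\ domain of dimension four, and that it is Koszul. Modulo the four linear forms $b_{13}$, $b_{21}$, $b_{11} - b_{22}$, $b_{12} - b_{23}$ the matrix becomes
\[
\begin{pmatrix} b_1 & b_2 & 0 \\ 0 & b_1 & b_2 \end{pmatrix}.
\]
So the quotient of $B_0$ by these forms is the ring $C$ of Lemma \ref{short}, and the forms are a regular sequence. Hence $\RHom_{B_0}(C,B_0)$ is $C$ placed in cohomological degree four, up to a twist. By adjunction we get isomorphisms
\[
\Ext^{i+4}_{B_0}(X,B_0) \cong \Ext^i_C(X,C),
\]
homogeneous up to a twist and natural for $X$ in the derived category of $C$. For $X = k$ they are therefore compatible with Yoneda multiplication by $\Ext_C(k,k)$.

Thus Lemma \ref{short} provides homogeneous classes $\alpha \in \Ext^4_{B_0}(k,B_0)$ and $\eta \in \Ext^1_{B_0}(k,k)$ with $\alpha\eta^j \neq 0$ for all $j \geq 0$. Let $\mathbb{G}$ be the minimal resolution of $k$ over $B_0$, which is linear. Represent $\alpha$ by a homogeneous cocycle $\psi \colon G_4 \rt B_0$. Represent $\eta$ by a homogeneous map $\ve \colon \mathbb{G} \rt \mathbb{G}$ of homological degree $-1$ with $d\ve + \ve d = 0$. As $\eta$ has internal degree $-1$, the entries of $\ve$ lie in $k$. This is a $1$-system.
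\end{proof}

We can now give

\begin{proof}[Proof of Theorem \ref{main}]
(1) Let $B = k[y_1,y_2]/(y_1^4,y_1^2y_2^2,y_2^4)$. It is a free module over $C$ by way of $b_l \mapsto y_l^2$. By Lemma \ref{short} and \ref{double} it has a $2$-system with $s = 0$ and $m = 2$. Apply \ref{construction} with $U = k[u]/(u^2)$. We obtain the ring $A$ of the theorem, and
\[
D_1 = \begin{pmatrix} -u & xy_2^2 & 0 \\ 0 & y_1^2 + xu & y_2^2 \end{pmatrix}.
\]
The cokernel of $D_1$ is the given module $M$, with generators in degrees $-1$ and $0$. By Lemma \ref{resolution} its minimal resolution has
\[
F_j = A(1-j) \oplus A(-2j)^{2^j}.
\]
The assertion is now Theorem \ref{entries}.

(2) Let $B_0$ be as in Lemma \ref{segre}. Map $k[b_{ij}]$ to a polynomial ring in eighteen variables by
\[
b_{ij} \mapsto y_{ij}y'_{ij} + (y''_{ij})^2.
\]
This makes the polynomial ring a free $k[b_{ij}]$-module. Let $B$ be its quotient by the images of the $2 \times 2$ minors. Then $B$ is standard graded and free over $B_0$. So $B$ has a $2$-system. Apply \ref{construction} with $U = k[u,v,w]/(u^2+vw)$.

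The resulting ring $A$ is flat over $B_0$. Its fibre over a prime with residue field $L$ is the tensor product over $L$ of $L[x]$ and seven rings of the form
\[
L[y,y',y'']/(yy' + (y'')^2 - \lambda), \quad \lambda \in L.
\]
Each of these is a surface which is smooth outside the finite set $y = y' = 0$. So the fibres are complete intersections which are smooth in codimension one. They are therefore \CM\ and normal. A flat extension of a normal \CM\ ring with such fibres is normal and \CM; see \cite[Section 23]{Mat}. As $A$ is graded with $A_0 = k$, it is a domain.

By Theorem \ref{entries} the module $\coker D_1$ has the required property. Its syzygies have it as well, and a high syzygy is maximal \CM.
\end{proof}

\begin{remark}
No $\delta$-system exists over a Gorenstein ring $B$, since there $\Ext^i_B(N,B) = 0$ for $i \gg 0$. We do not know the answer to Question \ref{qEH} for Gorenstein rings, or for complete intersections defined by forms of different degrees.
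\end{remark}

\section{The linear part of Tate's resolution}
In this section $A$ and $S$ are as in \ref{setup}, and $N$ is a finitely generated graded $S$-module. We set $s_n = \dim_k N_n$ and
\[
H_n(z) = \sum_{l \geq 0}s_{n+l}z^l.
\]

\begin{s}\label{linear}
Let $\mathbb{T}$ be the resolution in \ref{tate}, and set
\[
C_{i,n} = (T_i \otimes_A k) \otimes_k N_n.
\]
The entries of the differential of $\mathbb{T}$ lie in $\m$. Replacing each of them by its class in $\m/\m^2 = S_1$ gives maps
\[
\ov{\partial} \colon C_{i,n} \rt C_{i-1,n+1}.
\]
By \ref{tate} we have $\ov{\partial}^2 = \sum_j q_jt_j$, and this is zero because $N$ is an $S$-module. Thus $\mathbb{C}(N) = \bigoplus_{i,n}C_{i,n}$ is a complex of bigraded modules over $S[t_1,\ldots,t_c]$. The ring $S$ moves $n$ and the Eisenbud operators move $i$.
\end{s}

The next lemma gives the bound in $n$ which is independent of $i$.

\begin{lemma}\label{bound}
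There is an integer $r$ such that $\mathbb{C}(N)$ is exact at $C_{i,n}$ for all $n > r$ and all $i$.
\end{lemma}
\begin{proof}
Let $\mathbb{C}^{m}$ be the subcomplex killed by $(t_1,\ldots,t_c)^{m+1}$. It is spanned by the terms of degree at most $m$ in the variables $Y_j$. We have $\mathbb{C}^{-1} = 0$, and $\mathbb{C}(N)$ is the union of the $\mathbb{C}^m$. The quotient $\mathbb{C}^m/\mathbb{C}^{m-1}$ is a direct sum of copies of the Koszul complex $K(\ov{x}_1,\ldots,\ov{x}_e;N)$. These copies are shifted in $i$ but not in $n$.

The homology of this Koszul complex is a finitely generated $S$-module killed by $S_1$. So it has finite length. Choose $r$ such that the Koszul complex is exact at $\bigwedge^i k^e \otimes_k N_n$ for all $n > r$ and all $i$. By induction on $m$, each $\mathbb{C}^m$ is exact in all bidegrees $(i,n)$ with $n > r$. Hence so is $\mathbb{C}(N)$.
\end{proof}

\begin{s}\label{modules}
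For each $n$ we turn $N_n$ and $N_{n+1}$ into an $A$-module. Let $L = (A/\m^2)^{s_n}$, and identify $L/\m L$ with $N_n$. Then $\m L = S_1 \otimes_k N_n$. Push out the exact sequence $0 \rt \m L \rt L \rt N_n \rt 0$ along the multiplication map $S_1 \otimes_k N_n \rt N_{n+1}$. This gives an exact sequence of $A$-modules
\begin{equation}\label{ext}
0 \rt N_{n+1} \rt M(N,n) \rt N_n \rt 0,
\end{equation}
whose outer terms are killed by $\m$. An element $a \in \m$ acts on $M(N,n)$ as the composite
\[
M(N,n) \rt N_n \xrightarrow{\ov{a}} N_{n+1} \rt M(N,n).
\]
In particular $\m^2M(N,n) = 0$. Note that $N$ need not be a module over the associated graded ring of $A$, and that $A$ need not contain a field.
\end{s}

\begin{theorem}\label{formula}
Let $r$ be as in Lemma \ref{bound}. For all $n \geq r$ we have
\[
P_{M(N,n)}(z) = \frac{(1+z)^d}{(1-z)^c}\,\bigl( H_n(-z) + zH_{n+2}(-z) \bigr).
\]
\end{theorem}
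\begin{proof}
Let $Z_{i,n}$ be the kernel of $\ov{\partial}$ on $C_{i,n}$. For $n \geq r$, Lemma \ref{bound} gives an exact sequence
\[
0 \rt Z_{i,n} \rt C_{i,n} \rt C_{i-1,n+1} \rt \cdots \rt C_{0,n+i} \rt 0.
\]
So $\dim_k Z_{i,n} = \sum_{l=0}^i(-1)^l\beta_{i-l}(k)s_{n+l}$. Equivalently,
\begin{equation}\label{cycles}
\sum_{i \geq 0}(\dim_k Z_{i,n})z^i = P_k(z)H_n(-z) \quad \text{for } n \geq r.
\end{equation}

Now tensor \eqref{ext} with $\mathbb{T}$. The two outer complexes have zero differential. By the description of the action of $\m$ in \ref{modules}, the connecting maps are the maps $\ov{\partial} \colon C_{i,n} \rt C_{i-1,n+1}$. So we have exact sequences
\[
0 \rt \coker\bigl( C_{i+1,n} \xrightarrow{\ov{\partial}} C_{i,n+1} \bigr) \rt \Tor^A_i(k,M(N,n)) \rt Z_{i,n} \rt 0.
\]
The complex $\mathbb{C}(N)$ is exact at $C_{i,n+1}$ and at $C_{i-1,n+2}$. So the cokernel on the left is isomorphic to $Z_{i-1,n+2}$, which is zero if $i = 0$. Hence
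\[
\beta_i(M(N,n)) = \dim_k Z_{i,n} + \dim_k Z_{i-1,n+2}.
\]
Apply \eqref{cycles} to $n$ and to $n+2$, and use the formula for $P_k(z)$ in \ref{tate}.
\end{proof}

\begin{example}
Let $A$ be the quotient of $k[[x_1,\ldots,x_5]]$ by the five elements $x_jx_{j+2} + x_j^3$, with indices taken modulo $5$. Their forms of top degree are the $x_j^3$, so $A$ is an Artin complete intersection with $c = 5$. Here $S$ is the Stanley--Reisner ring of a pentagon. So $h = 3$, $\dim_k S_n = 5n$ for $n \geq 1$, and $S$ has regularity two. We may take $N = S$ and $n = r = 2$. The module $M = M(S,2)$ has length $25$, and Theorem \ref{formula} gives
\[
P_M(z) = \frac{5(2+3z)}{(1+z)(1-z)^5}.
\]
Thus its even and odd Betti polynomials differ by a non-zero constant.
\end{example}

\section{granularity}
We keep the notation of \ref{setup} and \ref{sjodin}. For a graded vector space $V$ let $H_V(z)$ be its Hilbert series. The upper bound in Theorem \ref{main-gn} rests on the following lemma.

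\begin{lemma}\label{clifford}
Assume that $k$ is infinite. Let $V$ be a finitely generated graded left module over $E = \Ext_A(k,k)$. Then $H_V(z)$ has a pole of order at most $c-h$ at $z = -1$.
\end{lemma}
\begin{proof}
After an invertible linear change of $f_1,\ldots,f_c$ we may assume that $q_1,\ldots,q_h$ is a regular sequence. Choose a subspace $W \subseteq E^1$ of dimension $h$ such that the restrictions of $q_1,\ldots,q_h$ to $W$ are still a regular sequence. Then
\[
R = k[W]/(q_1,\ldots,q_h)
\]
is an Artin complete intersection of quadrics. Let $E_W$ be the subalgebra of $E$ generated by $W$ and $t_1,\ldots,t_c$. Set
\[
E' = E_W/(t_{h+1},\ldots,t_c).
\]
This is the Clifford algebra over $k[t_1,\ldots,t_h]$ of the restriction of $\sum_{j \leq h}t_jq_j$ to $W$. By \ref{sjodin}, applied to $R$, we have $E' \cong \Ext_R(k,k)$. So $E'$ is Noetherian and $H_{E'}(z) = (1-z)^{-h}$.

The ring $R$ is Koszul, since its Tate resolution is linear. By Koszul duality \cite[Section 2.10]{BGS} we get $\Ext_{E'}(k,k) \cong R$, which has finite dimension over $k$. Hence every finitely generated graded $E'$-module has a finite resolution by free modules of finite rank. Its Hilbert series is then a Laurent polynomial divided by $(1-z)^h$, and has no pole at $-1$.

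The module $V$ is finitely generated over $k[t_1,\ldots,t_c]$. Let $V_i$ be its $i^{th}$ Koszul homology with respect to the central elements $t_{h+1},\ldots,t_c$. Each $V_i$ is a finitely generated graded $E'$-module, and
\[
(1-z^2)^{c-h}H_V(z) = \sum_i(-1)^iH_{V_i}(z).
\]
The right hand side has no pole at $-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-gn}]
By \ref{base} we may assume that $A$ is as in \ref{setup}.

(1) We may assume that $k$ is infinite. By \ref{quasi} we may also assume that $M$ is maximal \CM. If $d > 0$, let $x$ be as in Lemma \ref{cut}. Then $x$ is $M$-regular, and $M/xM$ has the same Betti numbers over $A/(x)$ as $M$ has over $A$. Repeating this step, we reduce to the case where $A$ is Artin.

We now use induction on the length of $M$. If $M \neq 0$, choose an exact sequence $0 \rt k \rt M \rt M' \rt 0$. Up to sign, the connecting map
\[
E = \Ext_A(k,k) \rt \Ext_A(M',k)
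\]
is right multiplication by the class of this sequence. So its kernel $J$ is a graded left ideal of $E$. The long exact sequence of $\Ext$ gives
\[
P_M(z) = P_{M'}(z) + P_k(z) - (1+z)H_{E/J}(z).
\]
The first term on the right has a pole of order at most $g$ at $-1$, by induction. The second has no pole there, by \ref{tate}. The third has a pole of order at most $g$, by Lemma \ref{clifford}. Thus $\gn M \leq g$.

(2) For $\gamma = 0$ take $M = k$. Now let $1 \leq \gamma \leq c-h-1$, and set $\nu = d + \gamma + 1$. Then
\[
2 \leq \nu \leq d + c - h = \dim S.
\]
So there is a homogeneous prime $\p$ of $S$ with $\dim S/\p = \nu$. Let $N = S/\p$, and let $M = M(N,n)$ with $n \gg 0$. By Theorem \ref{formula},
\[
P_M(z) = \frac{(1+z)^d}{(1-z)^c}\,\Phi_n(z), \quad \text{where } \Phi_n(z) = H_n(-z) + zH_{n+2}(-z).
\]

We have $H_n(z) = s_n + s_{n+1}z + z^2H_{n+2}(z)$. Therefore
\[
\Phi_n(z) = s_n - s_{n+1}z + z(1+z)H_{n+2}(-z).
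\]
The series $H_{n+2}(z)$ has a pole of order exactly $\nu$ at $z = 1$, because $\dim N = \nu$. Since $\nu \geq 2$, the function $\Phi_n$ has a pole of order exactly $\nu - 1$ at $z = -1$. It follows that
\[
\gn M = \nu - 1 - d = \gamma.
\]

To compute the complexity, let $p$ be the Hilbert polynomial of $N$. Set $\Delta p(n) = p(n+1) - p(n)$. For $n \gg 0$ we have
\[
H_n(z) = \sum_{i=0}^{\nu-1}\Delta^ip(n)\frac{z^i}{(1-z)^{i+1}}.
\]
So $H_n(-1)$ is a polynomial in $n$ with the same leading term as $p(n)/2$. Hence $\Phi_n(1) = H_n(-1) + H_{n+2}(-1)$ is positive for $n \gg 0$. For such $n$ we get $\cx M = c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main-cor}]
By \ref{quasi}, the Betti sequence of $M$ is eventually polynomial if and only if $\gn M = 0$. By Theorem \ref{main-gn}, this holds for all $M$ if and only if $g = 0$, that is, $h \geq c-1$. This proves (1).

By \ref{intro-betti} and Theorem \ref{main-gn}(1), the polynomial $(1-z)^c(1+z)^g$ is a common denominator. It is the exact denominator for a module $M$ with $\cx M = c$ and $\gn M = g$, and such a module exists by Theorem \ref{main-gn}(2). This proves (2).

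For (3), let $\mathcal{V}$ be the space of sequences $a(j) + (-1)^jb(j)$ with $\deg a < c$ and $\deg b < g$. It has dimension $c+g$ over $\mathbb{Q}$, and the shift $j \mapsto j+1$ acts on it. Every Betti sequence eventually agrees with an element of $\mathcal{V}$. The element attached to the module $M$ above has minimal polynomial $(X-1)^c(X+1)^g$ for the shift. So its shifts span $\mathcal{V}$. These shifts are the elements attached to the syzygies of $M$.
\end{proof}

\end{document}
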